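\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{claim}[theorem]{Claim}
\newtheorem{cc}[theorem]{Crucial Claim}
\newtheorem{conclusion}[theorem]{Conclusion}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{notation}[theorem]{Notation}

\newcommand{\bbP}{\mathbb P}
\newcommand{\bbQ}{\mathbb Q}
\newcommand{\cI}{\mathcal I}
\newcommand{\cJ}{\mathcal J}
\newcommand{\lh}{\ell g}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\set}{\mathrm{set}}

\begin{document}

\title[Random-like forcing via deadlines]{Random-like forcing for weakly compact $\kappa$ via deadlines}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Shelah proved that for every weakly compact cardinal $\kappa$ there is a $({<}\kappa)$-complete, $\kappa^+$-c.c., $\kappa$-bounding forcing notion which adds a new subset of $\kappa$, is $\kappa$-Borel, and is definable without parameters. We give a short proof. A condition is a trunk together with a set of tasks, each to be completed before an inaccessible deadline. By Fodor's lemma, always attending to the earliest deadline meets all deadlines. Bounding then follows by reflecting each dense set and taking one union. No nowhere stationary sets, simultaneous induction or fusion are needed.
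\end{abstract}

\maketitle
\setcounter{section}{-1}

\centerline{Annotated Content}
\medskip

\noindent \S0\quad Introduction
\begin{quote}
[We recall the theorem and earlier work, and list the two facts we quote.]
\end{quote}

\noindent \S1\quad The forcing notion
\begin{quote}
[We define $\bbP_\kappa$, show that deadlines can be met, and prove the theorem. This section is the whole proof.]
\end{quote}

\noindent \S2\quad The ideal
\begin{quote}
[We restate the result in terms of $\kappa$-Borel sets modulo an ideal.]
\end{quote}

\section{Introduction}

\subsection{Aims: for a general audience}
The Borel sets of reals modulo the null sets form a Boolean algebra with two notable features. Its antichains are countable. Moreover, given countably many partitions of a positive set into countably many pieces, one positive subset is covered by finitely many pieces of each. The first feature is shared by the Borel sets modulo the meagre sets, while the second, called bounding, is not.

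The usual proofs of these features use measure, which is not available when $\omega$ is replaced by an uncountable cardinal $\kappa$. Shelah \cite{Sh} discovered that an algebra with the corresponding features nevertheless exists when $\kappa$ is weakly compact. Our aim is a proof of his theorem which can be checked in a few pages.

\subsection{For set theorists}
The theorem is \cite[Conclusion 1.10]{Sh}, and appears here as Conclusion \ref{main}. Shelah's forcing $\bbQ_\kappa$ consists of trees. Each is described by a trunk, a nowhere stationary set $S$ of inaccessibles and, for each $\partial\in S$, at most $\partial$ dense subsets of $\bbQ_\partial$. That these trees have branches is part of a five-part simultaneous induction on the inaccessibles \cite[Claim 1.5]{Sh}. Bounding is proved by a fusion of length $\kappa$ which keeps track of trees, witnesses and clubs \cite[Claim 1.9]{Sh}. A second presentation of the forcing gives completeness and the Borel definition \cite[Claim 8.1(5)]{Sh}.

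Baumhauer, Goldstern and Shelah \cite{BGS} streamline the definition of $\bbQ_\kappa$ and refer to \cite{Sh} for these proofs. Cohen and Shelah \cite{CS} and Friedman and Laguzzi \cite{FL} treat other inaccessible cardinals, assuming diamond principles.

We use a forcing $\bbP_\kappa$ of Hechler type, in which every demand on the generic records the level at which it was issued. The only restriction is that few demands are issued at any one level. This has three effects.
\begin{enumerate}
\item[(a)] Conditions are extended by one greedy construction, which uses no inductive hypothesis on the smaller forcings (\ref{edf}).
\item[(b)] The fusion is replaced by a union (\ref{bound}).
\item[(c)] The forcing is $({<}\kappa)$-complete and $\kappa$-Borel as it stands.
\end{enumerate}

Several ideas are taken from \cite{Sh}: defining the forcing by induction so that the generic meets dense subsets of the smaller forcings, reflecting density, and getting the chain condition from trunks. The same holds for requiring trunks to grow strictly \cite[Claim 8.1(5)]{Sh} and for merging $\kappa$ conditions diagonally \cite[Claim 3.16]{Sh}. Certifying non-stationarity by a regressive function with small fibres is folklore, and ``earliest deadline first'' is a classical scheduling rule, see \cite{LL}. What we add is the presentation by tasks and its use in (a) and (b). We use no result of \cite{Sh}, and we neither need nor claim that $\bbP_\kappa$ is equivalent to $\bbQ_\kappa$.

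\subsection{Preliminaries}

\begin{notation}
The letters $\kappa,\partial$ denote uncountable strongly inaccessible cardinals. For sequences, $\lh(s)$ is the length of $s$, $s\trianglelefteq t$ means that $s$ is an initial segment of $t$, and $s\triangleleft t$ that it is a proper one. In forcing, $p\le q$ means that $q$ is stronger.
\end{notation}

\begin{definition}
1) A forcing notion is \emph{$({<}\kappa)$-complete} if every increasing sequence of length $<\kappa$ has an upper bound. It is then $\kappa$-strategically complete, since playing arbitrary upper bounds is a winning strategy.

\noindent 2) It is \emph{$\kappa$-bounding} if it forces that every $f:\kappa\to\kappa$ is bounded pointwise by some $g:\kappa\to\kappa$ of the ground model.

\noindent 3) We identify $\mathcal P(V_\kappa)$ with ${}^\kappa2$. A basic open set prescribes fewer than $\kappa$ coordinates. The \emph{$\kappa$-Borel} sets are generated from the basic open sets by complements and unions of at most $\kappa$ sets; they include all closed sets. A forcing notion with conditions coded by subsets of $V_\kappa$ is $\kappa$-Borel if its set of conditions, its order and its compatibility relation are.
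\end{definition}

\begin{fact}\label{facts}
1) (Fodor, see \cite[Theorem 8.7]{J}.) A regressive function on a stationary subset of a regular uncountable cardinal is constant on a stationary set.

\noindent 2) (Hanf and Scott, see \cite[\S6]{K}.) Let $\kappa$ be weakly compact, let $R,D\subseteq V_\kappa$, and let $\varphi$ be a $\Pi^1_1$ sentence true in $(V_\kappa,\in,R,D)$. Then $\varphi$ is true in $(V_\partial,\in,R\cap V_\partial,D\cap V_\partial)$ for unboundedly many inaccessible $\partial<\kappa$.
\end{fact}

\section{The forcing notion}

\subsection{Meeting the deadlines}
A task is a promise that the generic will pass through a given set of nodes between two given levels.

\begin{definition}\label{def}
We define $\bbP_\kappa$ by induction on the inaccessible $\kappa$.
\begin{enumerate}
\item[(A)] A \emph{$\kappa$-task} is a triple $a=(\xi,\partial,D)$ such that $\xi<\partial<\kappa$, $\partial$ is inaccessible, $D\subseteq{}^{\partial>}2$, and the conditions of $\bbP_\partial$ with trunk in $D$ are dense in $\bbP_\partial$. We say that $a$ is \emph{issued at} $\xi$ and has \emph{deadline} $\partial$. For a binary sequence $t$:
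\begin{enumerate}
\item[(a)] $t$ \emph{completes} $a$ if some $r\trianglelefteq t$ of length $>\xi$ belongs to $D$;
\item[(b)] $a$ is \emph{pending} at $t$ if $\xi<\lh(t)$ and $t$ does not complete $a$;
\item[(c)] $a$ is \emph{overdue} at $t$ if it is pending at $t$ and $\partial\le\lh(t)$.
\end{enumerate}
\item[(B)] A condition of $\bbP_\kappa$ is a pair $p=(s,F)$ such that:
\begin{enumerate}
\item[(a)] $s\in{}^{\kappa>}2$; we call $s=\tr(p)$ the \emph{trunk};
\item[(b)] $F$ is a set of $\kappa$-tasks, none issued before $\lh(s)$;
\item[(c)] for each $\xi$, at most $2^{|\xi|+\aleph_0}$ tasks of $F$ are issued at $\xi$.
\end{enumerate}
\item[(C)] $(s,F)<(t,G)$ iff $s\triangleleft t$ and every task of $F$ is completed by $t$ or belongs to $G$. As usual, $\le$ means $<$ or $=$.
\end{enumerate}
\end{definition}

\begin{observation}\label{obs}
1) The relation $\le$ is a partial order.

\noindent 2) Let $(s,F)\in\bbP_\kappa$ and $t\in{}^{\kappa>}2$. Some $q\ge(s,F)$ has trunk $t$ iff $s\trianglelefteq t$ and no task of $F$ is pending at $t$.

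\noindent 3) A task overdue at $t$ is completed by no extension of $t$.
\end{observation}

\begin{proof}
1) A task completed by $t$ is completed by every extension of $t$, which gives transitivity.

\noindent 2) A condition with trunk $t$ contains no task issued before $\lh(t)$, which gives ``only if''. For ``if'', pair $t$ with the tasks of $F$ issued at or after $\lh(t)$.

\noindent 3) The members of $D$ are shorter than the deadline.
\end{proof}

\begin{cc}\label{edf}
Let $(s,F)\in\bbP_\kappa$ and $s\trianglelefteq u\in{}^{\kappa>}2$. If no task of $F$ is overdue at $u$, then the trunk of some $q\ge(s,F)$ extends $u$.
\end{cc}

\begin{proof}
In this proof ``task'' means a member of $F$. Starting with $u_0=u$, we build a strictly increasing continuous sequence of nodes $u_i\in{}^{\kappa>}2$ at which no task is overdue. We stop when no task is pending at $u_i$; then we are done by \ref{obs}(2).

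\medskip\noindent\underline{Successor step.}
Among the tasks pending at $u_i$ choose $a_i=(\xi_i,\partial_i,D_i)$ with the least deadline. Then $\xi_i<\lh(u_i)<\partial_i$. Let $F_i$ be the set of tasks issued at or after $\lh(u_i)$ with deadline $<\partial_i$, so that $(u_i,F_i)\in\bbP_{\partial_i}$. By the density of $D_i$ and \ref{obs}(2), some $u_{i+1}\in D_i$ extends $u_i$ and has no member of $F_i$ pending. It completes $a_i$, so $u_i\triangleleft u_{i+1}$.

No task with deadline $<\partial_i$ is pending at $u_{i+1}$. Indeed, if it was issued before $\lh(u_i)$ then $u_i$ completes it, by the minimality of $\partial_i$, and otherwise it belongs to $F_i$. As $\lh(u_{i+1})<\partial_i$, no task is overdue at $u_{i+1}$.

\medskip\noindent\underline{Limit step $i\le\kappa$.}
Let $u_i=\bigcup_{j<i}u_j$ and $\delta=\lh(u_i)$, so $i\le\delta\le\kappa$. We claim that
\begin{enumerate}
\item[$(*)$] $\delta$ is not inaccessible.
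\end{enumerate}
Otherwise $i=\delta$, and $\xi_j<\lh(u_j)=j$ for a club of $j<\delta$. By Fodor's lemma, $\delta$ many of the $a_j$ are issued at a single $\xi<\delta$. The $a_j$ are pairwise distinct, since $a_j$ is never pending after stage $j$. As $2^{|\xi|+\aleph_0}<\delta$, this contradicts \ref{def}(B)(c).

By $(*)$ we have $\delta<\kappa$. A task pending at $u_i$ is pending at $u_j$ for all large $j<i$, so its deadline is $\ge\delta$, and hence $>\delta$ by $(*)$. So no task is overdue at $u_i$.

\medskip
By $(*)$ the construction cannot reach stage $\kappa$, so it stops.
\end{proof}

\begin{claim}\label{basic}
1) $\bbP_\kappa$ is $({<}\kappa)$-complete.

\noindent 2) Let $p=(s,F)$ and $q=(t,G)$ with $\lh(s)\le\lh(t)$. Then $p,q$ are compatible iff $s\trianglelefteq t$ and no task of $F$ is overdue at $t$. In this case, for each $\iota<2$ they have a common upper bound whose trunk extends $t^\frown\langle\iota\rangle$.

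\noindent 3) $\bbP_\kappa$ satisfies the $\kappa^+$-c.c.

\noindent 4) For each $\alpha<\kappa$ the conditions with trunk of length $\ge\alpha$ are dense. The union $\dot\eta$ of the trunks in the generic filter is forced to be a new member of ${}^\kappa2$.
\end{claim}

\begin{proof}
1) It suffices to bound a strictly increasing sequence $\langle(s_i,F_i):i<\delta\rangle$ of limit length $\delta<\kappa$. Let $s=\bigcup_i s_i$, and let $F$ consist of the tasks of $\bigcup_iF_i$ issued at or after $\lh(s)$. Since $\delta\le\lh(s)$, at most $|\delta|\cdot2^{|\xi|+\aleph_0}=2^{|\xi|+\aleph_0}$ of them are issued at any $\xi\ge\lh(s)$. So $(s,F)$ is a condition. A task of $F_i\setminus F$ is issued before $\lh(s_j)$ for some $j>i$, so $s_j$ completes it. Hence $(s_i,F_i)<(s,F)$.

\noindent 2) Necessity follows from \ref{obs}(2),(3). For sufficiency, note that $(s,F\cup G)$ is a condition. Deadlines are limit ordinals, so a task overdue at $t^\frown\langle\iota\rangle$ is already overdue at $t$; in particular it is issued before $\lh(t)$ and is not in $G$. Thus \ref{edf} gives $r>(s,F\cup G)$ whose trunk extends $t^\frown\langle\iota\rangle$. By \ref{def}(C), $r$ is above both $p$ and $q$.

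\noindent 3) There are $\kappa$ trunks, and conditions with the same trunk are compatible by (2).

\noindent 4) By (2) with $p=q$, every condition has a proper extension. Iterating this with the help of (1) gives arbitrarily long trunks. Given $\nu\in{}^\kappa2$ in the ground model, taking $\iota=1-\nu(\lh(t))$ in (2) shows that densely many conditions force $\dot\eta\ne\nu$.
\end{proof}

\subsection{Bounding}

\begin{claim}\label{bound}
Let $\kappa$ be weakly compact, $p\in\bbP_\kappa$, and let $\cI_\xi\subseteq\bbP_\kappa$ be dense for $\xi<\kappa$. Then there are $q\ge p$ and sets $\cJ_\xi\subseteq\cI_\xi$ of cardinality $<\kappa$, each predense above $q$.
\end{claim}

\begin{proof}
Let $p=(s,F)$. After re-indexing, $\xi$ ranges over $[\lh(s),\kappa)$. Let $D_\xi$ be the set of trunks of members of $\cI_\xi$, and for each $t\in D_\xi$ fix $(t,F_{\xi,t})\in\cI_\xi$.

\medskip\noindent\underline{Step 1: each $D_\xi$ yields a task.}
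Let $R\subseteq V_\kappa$ be the set of all $\kappa$-tasks. For inaccessible $\partial\le\kappa$, the set of $\partial$-tasks is $R\cap V_\partial$. By \ref{obs}(2), the conditions of $\bbP_\partial$ with trunk in $D_\xi$ are dense iff:
\begin{quote}
for every $F'\subseteq V_\partial$ and every $s'$ with $(s',F')\in\bbP_\partial$, some $t\in D_\xi\cap V_\partial$ extends $s'$ and has no task of $F'$ pending.
\end{quote}
This is expressed by one $\Pi^1_1$ sentence over $(V_\partial,\in,R\cap V_\partial,D_\xi\cap V_\partial)$, independent of $\partial$. (Clause \ref{def}(B)(c) is first order in $F'$, since $V_\partial$ contains all its subsets of size $<\partial$.) The sentence holds for $\partial=\kappa$. By \ref{facts}(2) there is an inaccessible $\partial_\xi\in(\xi,\kappa)$ for which
\[
a_\xi=(\xi,\ \partial_\xi,\ D_\xi\cap{}^{\partial_\xi>}2)
\]
is a $\kappa$-task. Put $\cJ_\xi=\{(t,F_{\xi,t}):t\in D_\xi\cap{}^{\partial_\xi>}2\}$, a set of size at most $\partial_\xi$.

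\medskip\noindent\underline{Step 2: take the union.}
Let
\[
G=F\ \cup\ \{a_\xi:\lh(s)\le\xi<\kappa\}\ \cup\ \bigcup\{F_{\xi,t}:\lh(s)\le\xi<\lh(t),\ t\in D_\xi\}.
\]
A set $F_{\xi,t}$ in this union contributes a task issued at $\zeta$ only if $\xi<\lh(t)\le\zeta$, and there are at most $2^{|\zeta|+\aleph_0}$ such pairs $(\xi,t)$. So $(s,G)$ is a condition. Take any $q>(s,G)$. Then $q>p$, since $F\subseteq G$.

Fix $\xi$, and let $(u,H)\ge q$ with $\lh(u)\ge\partial_\xi$; such conditions are dense above $q$. Every task of $G$ is completed by $u$ or belongs to $H$. As $a_\xi$ is issued before $\lh(u)$, it is completed by $u$. So there is $t\in D_\xi$ with $t\triangleleft u$ and $\xi<\lh(t)<\partial_\xi$. Then $F_{\xi,t}\subseteq G$, whence $(t,F_{\xi,t})<(u,H)$. Thus $(u,H)$ is above a member of $\cJ_\xi$.
\end{proof}

\begin{conclusion}[Shelah]\label{main}
Let $\kappa$ be weakly compact.

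\noindent 1) There is a $({<}\kappa)$-complete (hence $\kappa$-strategically complete), $\kappa^+$-c.c., $\kappa$-bounding forcing notion which adds a new member of ${}^\kappa2$. In particular it adds no $\kappa$-Cohen sequence.

\noindent 2) It can be taken to be $\kappa$-Borel and definable without parameters.
\end{conclusion}

\begin{proof}
1) Take $\bbP_\kappa$. By \ref{basic}, only bounding remains. Given $p$ and a name $\dot f$ for a function from $\kappa$ to $\kappa$, apply \ref{bound} to the sets $\cI_\xi$ of conditions deciding $\dot f(\xi)$. Let $g(\xi)<\kappa$ bound the values which the members of $\cJ_\xi$ force on $\dot f(\xi)$. Then $q\Vdash\dot f\le g$. No $\kappa$-Cohen sequence is added, because the increasing enumeration of its support would be bounded by no ground model function.

\noindent 2) Definition \ref{def} mentions only $\kappa$. Indeed, the induction below $\kappa$ takes place inside $V_\kappa$, so the set of $\kappa$-tasks is definable over $(V_\kappa,\in)$ without parameters.

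Code $(s,F)$ by $\{(0,s)\}\cup(\{1\}\times F)\subseteq V_\kappa$. The codes of conditions with a fixed trunk form a closed set: a failure of \ref{def}(B) is witnessed by a single element, or by $(2^{|\xi|+\aleph_0})^+<\kappa$ tasks issued at one $\xi$. For two fixed trunks, the relations $<$ and ``compatible'' are closed as well. By \ref{def}(C) and \ref{basic}(2), a failure of either is due to the trunks alone or is witnessed by a single task. Since there are only $\kappa$ trunks, the set of conditions, the order and compatibility are $\kappa$-Borel.
\end{proof}

\section{The ideal}

Passing from the forcing to an ideal on ${}^\kappa2$ is the usual Baire category argument. We include it to show that this form of the result also follows from \S1. The definition is modelled on \cite[Definition 2.1]{Sh}.

\begin{definition}
1) For $p=(s,F)\in\bbP_\kappa$, let $[p]$ be the closed set of those $\eta\in{}^\kappa2$ which extend $s$ and complete every task of $F$. For $\cI\subseteq\bbP_\kappa$ let $\set(\cI)=\bigcup_{p\in\cI}[p]$.

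\noindent 2) A set $A\subseteq{}^\kappa2$ is \emph{null} if it is disjoint from $\bigcap_{\xi<\kappa}\set(\cI_\xi)$ for some dense sets $\cI_\xi\subseteq\bbP_\kappa$. Let $\id(\bbP_\kappa)$ be the family of null sets.
\end{definition}

\begin{claim}\label{ideal}
1) If $p\le q$ then $[q]\subseteq[p]$. If $p,q$ are incompatible then $[p]\cap[q]=\emptyset$.

\noindent 2) $\id(\bbP_\kappa)$ is a $\kappa^+$-complete ideal containing all singletons and no set $[p]$.

\noindent 3) The map $p\mapsto[p]$ induces a dense embedding of $\bbP_\kappa$ into the algebra of $\kappa$-Borel sets modulo $\id(\bbP_\kappa)$. So this algebra is atomless and $\kappa^+$-c.c., and for weakly compact $\kappa$ forcing with it is $\kappa$-bounding.
\end{claim}

\begin{proof}
1) The first assertion is immediate from \ref{def}(C). If $\eta\in[p]\cap[q]$, then both trunks are initial segments of $\eta$. By \ref{obs}(3), no task of $p$ or $q$ is overdue at either trunk. So $p,q$ are compatible by \ref{basic}(2).

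\noindent 2) Closure under subsets and unions of $\kappa$ sets is clear. Singletons are null by \ref{basic}(2). Given $p$ and dense sets $\cI_\xi$, use \ref{basic} to choose a strictly increasing sequence of conditions $p_\xi\in\cI_\xi$ above $p$, for $\xi<\kappa$. Each task of $p_\xi$ is completed by every sufficiently long later trunk. So the union of the trunks lies in every $[p_\xi]$, and hence in $[p]\cap\bigcap_\xi\set(\cI_\xi)$.

\noindent 3) Say that $p$ \emph{avoids} $A$ if $[p]\cap A$ is null. We first show:
\begin{enumerate}
\item[$(*)$] if the conditions avoiding $A$ are dense above $p$, then $p$ avoids $A$.
\end{enumerate}
Take a maximal antichain $\cJ$ above $p$ of conditions avoiding $A$; it has size at most $\kappa$. The conditions which are above a member of $\cJ$ or incompatible with $p$ are dense, so $[p]\setminus\set(\cJ)$ is null by (1). Also $\set(\cJ)\cap A$ is null by (2). This proves $(*)$.

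Next we show that for each $\kappa$-Borel set $B$, densely many conditions avoid $B$ or its complement. For basic open sets take long trunks, and complements are trivial. Let $B=\bigcup_{\xi<\kappa}B_\xi$, where each $B_\xi$ has the property, and let $p$ be given. If some $q\ge p$ avoids the complement of some $B_\xi$, then $q$ avoids the complement of $B$. Otherwise $p$ avoids every $B_\xi$ by $(*)$, and so avoids $B$.

Finally, let $B$ be $\kappa$-Borel and not null. By $(*)$ for $p=(\langle\rangle,\emptyset)$, the conditions avoiding $B$ are not dense. So $[q]\setminus B$ is null for some $q$. Together with (1) and (2), this gives the dense embedding. The remaining assertions follow from \ref{basic} and \ref{main}.
\end{proof}

\end{document}
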